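\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}

\title{Optimal arithmetic conditions for linearization in ultradifferentiable classes of power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the problem, posed by Carletti and Marmi in 2000, of finding the optimal arithmetic conditions for Siegel's center problem in ultradifferentiable classes of formal power series. For any two logarithmically convex weights we characterize the irrational numbers $\alpha$ such that every series of the first class with multiplier $e^{2\pi i\alpha}$ is linearizable in the second. The same condition characterizes the equicontinuity of the iterates of the composition operators between the two classes. For convergent germs the condition of Carletti and Marmi is necessary, and the quadratic polynomial is extremal. For linearization within a single class, the Brjuno condition is necessary only if the class is the analytic one. In a Gevrey class the optimal condition is $\log q_{k+1}=O(q_k)$, and the analogous result holds in any number of variables.
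\end{abstract}

\section{Introduction}

Ultradifferentiable classes of formal power series, the best known being the Gevrey classes, measure how fast a series diverges. They are a natural scale for Siegel's center problem. If $\alpha$ is irrational and $\lambda=e^{2\pi i\alpha}$, every series $f(z)=\lambda z+O(z^2)$ has a unique \emph{linearization} $h(z)=z+O(z^2)$, the formal solution of $f(h(z))=h(\lambda z)$. Let $p_k/q_k$, $k\geq0$, be the convergents of $\alpha$ and put
$$
b_k=\frac{\log q_{k+1}}{q_k},\qquad B_n=\sum_{k:\,q_k\leq n}b_k .
$$
By the theorems of Siegel \cite{siegel}, Brjuno \cite{brjuno} and Yoccoz \cite{yoccoz}, $h$ converges for every convergent $f$ if and only if $\alpha$ is a Brjuno number, that is, $\sum_k b_k<\infty$.

Carletti and Marmi \cite[Theorem 2.3]{cm} proved that if $f$ belongs to the class $\F_N$ of a weight sequence $N$, then $h$ belongs to $\F_M$ provided that
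\begin{equation}\label{eq:CM}
\sup_n\Big(\frac{\log N_n}{n}+B_n-\frac{\log M_n}{n}\Big)<\infty .
\end{equation}
For $M=N$ this is the Brjuno condition. In the Problem that follows their theorem they asked whether these conditions are optimal, and in particular whether the Brjuno condition characterizes linearizability within a given class. They obtained two partial results. For convergent $f$, condition (\ref{eq:CM}) is optimal for the majorant series in which the small divisors are replaced by their moduli, so that no cancellation occurs. Also, a condition weaker than Brjuno's suffices in the intersection of the Gevrey classes of orders $s'>s$, which is not a class $\F_N$. The sufficiency of the Brjuno condition in $\F_N$ has recently received a new proof \cite{gm}, and sufficient conditions of the type (\ref{eq:CM}) in several variables can be found in \cite{carletti,poschel,stolovitch}. To our knowledge, (\ref{eq:CM}) has not been improved and the problem has remained open.

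In this paper we solve it for every pair of weights. Let $\|x\|$ be the distance from $x$ to $\mathbb Z$ and put
$$
\sigma(j)=\log\frac1{\|j\alpha\|},\qquad B(j,n)=\frac{\sigma(j)}{j}+\sum_{k:\,j<q_k\leq n}b_k\qquad(1\leq j\leq n).
$$
The necessary and sufficient condition is
\begin{equation}\label{eq:main}
\sup_{1\leq j\leq n}\Big(\frac{\log N_j}{j}+B(j,n)-\frac{\log M_n}{n}\Big)<\infty .
\end{equation}
This is Theorem \ref{th:main}, proved in Section \ref{sec:power}. We deduce there that (\ref{eq:CM}) is optimal for convergent germs (Corollary \ref{cor:analytic}) and that the Brjuno condition is not necessary in any class $\F_N$ other than the analytic one (Corollary \ref{cor:same}). Between two Gevrey classes the optimal condition is the one for the linearized equation (Corollary \ref{cor:gevrey}). Section \ref{sec:several} deals with linearization within one class in several variables (Theorem \ref{th:several}); we do not treat pairs of different classes in that setting. The estimates on which the results in one variable rest are in Section \ref{sec:estimates}.

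Our upper bound is related to an idea that Ariza, Fern\'andez and Galbis \cite[Lemma 2.3 and Proposition 2.5]{afg} used for the iterates of real polynomials. The products of factorials in Fa\`a di Bruno's formula are mostly much smaller than $n!$, and this surplus can absorb other factors, so that an estimate survives any number of compositions. In \cite{afg} it absorbs the number of terms. Here it absorbs the small divisors: we keep the gain in the inequality $N_{w_1}\cdots N_{w_r}\leq N_{w_1+\dots+w_r}$, which is discarded in \cite{cm}. We follow \cite{afg} in studying the equicontinuity of iterates between two different classes. The lower bound requires a further argument to exclude cancellations. It uses polar parts of formally invariant quadratic differentials, a device from Epstein \cite{epstein}, and the polynomial dependence of $h$ on $f$, as in P\'erez-Marco \cite{pm}. It does not rely on Yoccoz's theorem.

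\medskip
We now fix the notation. Series are written as $g(z)=\sum_{n\geq0}g_nz^{n+1}$, so that $f_0=\lambda$ and $h_0=1$. The coefficient of $z^m$ in $g$ is $[z^m]g$, the $T$th iterate of $f$ is $f^{\circ T}$, and $C_fg=g\circ f$.

\begin{definition}
A \emph{weight sequence} is a positive, logarithmically convex sequence $M=(M_n)_{n\geq0}$ with $M_0=1$. The class $\F_M$ consists of the series $g$ such that
$$
\sup_{n\geq0}\frac{|g_n|}{A^nM_n}<\infty
$$
for some $A>0$. It carries the inductive limit topology of the Banach spaces defined by these norms.
\end{definition}

These classes include those of \cite{cm}, where the index is shifted by one and stability under derivation is also assumed. Under that assumption the shift does not affect (\ref{eq:CM}). The sequence $M_n=1$ gives the convergent series, and $M_n=n!^s$, $s>0$, gives the Gevrey class $\mathcal G_s$. For weight sequences $M$ and $N$ we write
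$$
\mu_n=\frac{\log M_n}{n},\qquad \nu_n=\frac{\log N_n}{n}.
$$
Both sequences are nondecreasing.

\begin{definition}
If $h$ is the linearization of $f$, we put
$$
\gamma_n(f)=\max_{1\leq m\leq n}\frac{\log|h_m|}{m}.
$$
\end{definition}

Thus $h\in\F_M$ if and only if $\sup_n(\gamma_n(f)-\mu_n)<\infty$. We will use the inequalities $4\|m\alpha\|\leq|\lambda^m-1|\leq2\pi\|m\alpha\|$ and the classical facts
\begin{equation}\label{eq:cf}
|q_k\alpha-p_k|<\frac1{q_{k+1}},\qquad \|m\alpha\|>\frac1{2q_k}\ \ (1\leq m<q_k),\qquad q_{k+2}\geq2q_k .
\end{equation}
In particular $b_k\leq\sigma(q_k)/q_k$, and $\sum_k\log(4q_k)/q_k$ is bounded by an absolute constant. In Sections \ref{sec:estimates} and \ref{sec:power} the letter $C$ denotes positive absolute constants, which may change from line to line.

\section{Some estimates on the linearization}\label{sec:estimates}

This section contains an upper bound for $\gamma_n$ (Proposition \ref{prop:upper}) and a matching lower bound (Proposition \ref{prop:lower}), each preceded by the lemmas it requires.

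Fa\`a di Bruno's formula, written for Taylor coefficients, turns the equation $h(\lambda z)=f(h(z))$ into
$$
(\lambda^{n+1}-\lambda)h_n=\sum_{w=1}^nf_w\sum_{n_0+\dots+n_w=n-w}h_{n_0}\cdots h_{n_w}.
$$
By a \emph{tree} we mean a finite rooted tree in which every vertex $v$ has an integer weight $w_v\geq1$ and $w_v+1$ ordered slots, each of them empty or holding one child. The weight of a set of vertices is the sum of their weights, and $n_v$ denotes the weight of the subtree rooted at $v$. Iterating the recursion gives the usual expansion
\begin{equation}\label{eq:trees}
h_n=\sum_{\theta}\prod_{v\in\theta}\frac{f_{w_v}}{\lambda^{n_v+1}-\lambda},
\end{equation}
where $\theta$ runs over the trees of weight $n$. The number $t_n$ of these trees is at most $6^n$. Indeed, $t(z)=z+\sum t_nz^{n+1}$ satisfies $t=z+t^2/(1-t)$, so $4t=1+z-\sqrt{1-6z+z^2}$ and $t(1/6)=1/4$. Note also that $h_n$ is a polynomial of degree at most $n$ in $f_1,\dots,f_n$.

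Let $V$ be a set of vertices of a tree. The \emph{$V$-children} of $v\in V$ are the vertices $v'\in V$ whose nearest proper ancestor in $V$ is $v$. The \emph{$V$-block} of $v$ is the subtree rooted at $v$ minus the subtrees rooted at its $V$-children. Its weight is $n_v-\sum_{v'}n_{v'}$. The $V$-blocks are pairwise disjoint. As in any finite forest, the elements of $V$ with two or more $V$-children are no more numerous than those with none.

The first lemma is a version of Davie's counting lemma \cite{davie} that records where the weight lies.

\begin{lemma}\label{lem:count}
In a tree of weight $n$, let $V_k=\{v:\ \|n_v\alpha\|<1/(4q_k)\}$. Then $q_k$ divides the weight of every $V_k$-block, with at most $4n/q_{k+1}$ exceptions.
\end{lemma}
\begin{proof}
Put $\eta=q_k\alpha-p_k$. If $v\in V_k$ and $a$ is the integer nearest to $n_v\alpha$, then $|n_v\eta-(q_ka-p_kn_v)|<1/4$. Hence $n_v|\eta|$ is within $1/4$ of an integer $t_v\geq0$ such that
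$$
t_v\equiv-\operatorname{sgn}(\eta)\,p_kn_v\pmod{q_k}.
$$
Call $v$ exceptional if $t_v\neq\sum t_{v'}$, the sum being over its $V_k$-children. Since $p_k$ and $q_k$ are coprime, $q_k$ divides $n_v-\sum n_{v'}$ when $v$ is not exceptional.

The integer $t_v$ does not decrease on passing to an ancestor in $V_k$. So the exceptional vertices lie in $V^+=\{v\in V_k:\ t_v\geq1\}$, and the $V^+$-children of $v\in V^+$ are its $V_k$-children that lie in $V^+$. If $v\in V^+$ has no $V^+$-child, its $V^+$-block has weight $n_v>\frac34q_{k+1}$. If $v$ is exceptional and has exactly one $V^+$-child $v'$, then $t_v>t_{v'}$, so its $V^+$-block has weight $n_v-n_{v'}>\frac12q_{k+1}$. There are at most $2n/q_{k+1}$ vertices of these two kinds in total. Hence there are also at most $2n/q_{k+1}$ vertices with two or more $V^+$-children.
\end{proof}

For a constant sequence $(\nu_m)$, the next estimate is the one obtained in \cite{cm}.

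\begin{proposition}\label{prop:upper}
Let $(\nu_m)_{m\geq1}$ be any nondecreasing real sequence and assume that $|f_m|\leq e^{m\nu_m}$ for all $m\geq1$. Then, for all $n\geq1$,
$$
\gamma_n(f)\leq\max_{1\leq j\leq n}\big(\nu_j+B(j,n)\big)+C .
$$
\end{proposition}
\begin{proof}
Fix a tree of weight $n$. If $v\notin V_0$ then $\sigma(n_v)\leq\log4$. Otherwise $v\in V_k\setminus V_{k+1}$ for some $k$, and $\sigma(n_v)\leq\log(4q_{k+1})$.

For a vertex $u$, let $\beta_k(u)$ be the weight of the $V_k$-block containing $u$, provided that there is such a block and $q_k$ divides its weight. In that case
$$
\max(w_u,q_k)\leq\beta_k(u)\leq n.
$$
Otherwise put $\beta_k(u)=\infty$. Lemma \ref{lem:count} gives $|V_k|\leq4n/q_{k+1}+\sum_uw_u/\beta_k(u)$, and therefore
$$
\sum_v\sigma(n_v)\leq Cn+\sum_uw_u\,c(u),\qquad c(u):=\sum_{k\geq0}\frac{\log(4q_{k+1})}{\beta_k(u)}.
$$

\emph{Claim:} for every $u$ there is an integer $j_u\in[w_u,n]$ with $c(u)\leq B(j_u,n)+C$.

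Let $q_r\leq w_u<q_{r+1}$. For $k<r$ we have $\beta_k(u)\geq w_u\geq q_{k+1}$, so these terms add up to at most $C$. A term with $k>r$ vanishes unless $q_k\leq n$, and then it is at most $b_k+(\log4)/q_k$. It remains to consider $\beta=\beta_r(u)$. If $\beta\geq q_{r+1}$, the $r$th term is at most $C$ and we take $j_u=w_u$. If $\beta<q_{r+1}$ we take $j_u=\beta$. Since $q_r$ divides $\beta$, we have $\|\beta\alpha\|\leq\beta/q_{r+1}$, and the $r$th term is at most $(\sigma(\beta)+\log(4\beta))/\beta$. In both cases $k>r$ is equivalent to $q_k>j_u$, which proves the Claim.

Since $\nu_{w_u}\leq\nu_{j_u}$, the logarithm of the modulus of the term of our tree in (\ref{eq:trees}) is at most
$$
Cn+\sum_uw_u\big(\nu_{j_u}+B(j_u,n)\big)\leq Cn+n\max_{j\leq n}\big(\nu_j+B(j,n)\big).
$$
There are at most $6^n$ trees and the last maximum is nondecreasing in $n$, so the result follows.
\end{proof}

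For the lower bound we fix $j\geq1$. Let $\E_j$ be the set of holomorphic functions on the unit disc $\D$ such that
$$
f(z)=\lambda z+O(z^{j+1}),\qquad \sup_{\D}|f''|\leq\tfrac12 .
$$
They satisfy $|f'-\lambda|\leq\frac12$, hence they are injective and $|f_m|\leq1$. We will use the following consequence of Koebe's distortion theorem and Cauchy's estimates on the circle $|z|=rn/(n+1)$. If $H(z)=z+O(z^2)$ is holomorphic and injective for $|z|<r$, and $n\geq1$, then
\begin{equation}\label{eq:koebe}
|H_m|\leq Cn^3r^{-m},\qquad \big|[z^m](1/H')\big|\leq Cn\,r^{-m}\qquad(0\leq m\leq n).
\end{equation}

We attach two nonnegative, nondecreasing sequences to each $f\in\E_j$. The first describes the jets of $h$. Let $e^{-x_n(f)}$ be the supremum of the radii $r\leq1$ for which there is an injective holomorphic function $H$ on $|z|<r$ with $H=h+O(z^{n+2})$. Since $\sum_{m\geq1}(m+1)4^{-m}<1$, the Taylor polynomial of $h$ of degree $n+1$ is injective for $|z|<e^{-\gamma_n(f)}/4$. Therefore
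\begin{equation}\label{eq:xgamma}
x_n(f)\leq\max\big(0,\gamma_n(f)+\log4\big).
\end{equation}
We put $\rho_n=\sup_{f\in\E_j}x_n(f)$, which is finite.

The second sequence describes the iterates of $f$. For $T\geq0$, let $W_T$ be the open set of points $w$ such that $w,f(w),\dots,f^{\circ T}(w)$ all lie in $\D$, and let $U_T$ be its component containing $0$. By the maximum principle $U_T$ is simply connected. Let $\psi_T:\D\to U_T$ be the conformal map with $\psi_T(0)=0$ and
$$
\psi_T'(0)=:e^{-y_T(f)}>0.
$$
By Koebe's theorem, $U_T$ contains the disc $|w|<e^{-y_T(f)}/4$.

The next lemma bounds $y_T$ from below in terms of $x_m$. The two after it bound $\rho_n$ from below in terms of $y_T$.

\begin{lemma}\label{lem:escape}
Let $f\in\E_j$ and $m=q_k\geq2$. There is $T\leq1+16m^4x_m(f)+4q_{k+1}/m$ such that
$$
y_T(f)\geq x_m(f)-\frac{2\log(4m)}{m}.
$$
\end{lemma}
\begin{proof}
Write $x'$ for the right hand side and $\delta_T=y_{T+1}-y_T$. We first show that
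\begin{equation}\label{eq:step}
\delta_T\leq\frac1{16m^4}\quad\Longrightarrow\quad x'\leq y_{T+1}+\frac1m\log^+\frac{\delta_T}{\|m\alpha\|}.
\end{equation}
Put $\delta=\delta_T$ and $r=e^{-y_{T+1}}$. Both $U_{T+1}$ and $f(U_{T+1})$ are contained in $U_T$. So
$$
I=\psi_T^{-1}\circ\psi_{T+1},\qquad F=\psi_T^{-1}\circ f\circ\psi_{T+1}
$$
are self-maps of $\D$ fixing $0$, with $I_0=e^{-\delta}$ and $F_0=\lambda e^{-\delta}$. The coefficients of a function $\sum a_iz^i$ bounded by $1$ on $\D$ satisfy Wiener's inequality $|a_i|\leq1-|a_0|^2$ for $i\geq1$. Applying it to $I(z)/z$ and $F(z)/z$, we get $|I_i|,|F_i|\leq2\delta$ for $i\geq1$.

The formal series $\chi(z)=\psi_{T+1}^{-1}(h(rz))$ has $\chi_0=1$ and satisfies $F(\chi(z))=I(\chi(\lambda z))$. That is,
$$
e^{-\delta}(\lambda^{l+1}-\lambda)\chi_l=\sum_{i=1}^l(F_i-\lambda^{l+1}I_i)\,[z^{l+1}]\chi(z)^{i+1}.
$$
Let $l\leq m$ and assume that $|\chi_t|\leq1/(2m^2)$ for $1\leq t<l$. Then the coefficients $[z^{l+1}]\chi^{i+1}$ above have modulus at most $(1+\frac1{2m})^{m+1}<3$, and so
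$$
|\chi_l|\leq\frac{4m\delta}{\|l\alpha\|}.
$$
For $l<m$ this is at most $8m^2\delta\leq1/(2m^2)$, by (\ref{eq:cf}). By induction, the displayed bound holds for all $l\leq m$.

Define $\tau>0$ by $\tau^{-m}=16m^2\max(1,\delta/\|m\alpha\|)$, so that $|\chi_m|\tau^m\leq1/(4m)$. For $|z|<\tau$, the Taylor polynomial $P$ of $\chi$ of degree $m+1$ satisfies
$$
|P'(z)-1|\leq\frac12+\frac{m+1}{4m}<1,\qquad |P(z)|\leq\tau\Big(1+\frac1m\Big)<1 .
$$
Hence $\psi_{T+1}(P(z/r))$ is holomorphic and injective for $|z|<\tau r$, and it equals $h+O(z^{m+2})$. Thus $x_m(f)\leq-\log(\tau r)$, which is (\ref{eq:step}).

Now we count the integers $T\geq0$ with $y_{T+1}<x'$. As $y_0=0$, at most $16m^4x_m(f)$ of them have $\delta_T>1/(16m^4)$. For each of the others, (\ref{eq:step}) gives $\delta_T\geq\|m\alpha\|e^{m(x'-y_{T+1})}$, and therefore
$$
e^{m(y_{T+1}-x')}-e^{m(y_T-x')}\geq\frac{m\delta_T}{2}\,e^{m(y_{T+1}-x')}\geq\frac{m\|m\alpha\|}{2}\geq\frac{m}{4q_{k+1}}.
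$$
These differences add up to at most $1$, so there are at most $4q_{k+1}/m$ of them. Since $(y_T)$ is nondecreasing, the lemma follows.
\end{proof}

Given $f\in\E_j$ and $n\geq j$, we define a linear functional on formal series $\xi$, and a number $S_n(f)$, by
$$
\LL(\xi)=[z^{n+1}]\frac{\xi(h(z))}{h'(z)},\qquad S_n(f)=\max_{j\leq l\leq n}|\LL(z^{l+1})| .
$$
We have $\LL(z^{n+1})=1$ and $\LL(\xi)=0$ for $\xi=O(z^{n+2})$. The identity $f'(h(z))h'(z)=\lambda h'(\lambda z)$ gives
\begin{equation}\label{eq:invariance}
\LL\Big(\frac{\xi\circ f}{f'}\Big)=\lambda^n\LL(\xi).
\end{equation}

\begin{lemma}\label{lem:polar}
For $f\in\E_j$, $n\geq j$ and $T\geq0$,
$$
\log S_n(f)\geq(n-j)\,y_T(f)-C(T+j+\log n).
$$
\end{lemma}
\begin{proof}
Write $S=S_n(f)$ and $r=e^{-y_T(f)}$. For $w\neq0$ put
$$
\xi_w(z)=\frac{(z/w)^{j+1}}{w-z},\qquad Q(w)=\LL(\xi_w)=\sum_{l=j}^n\frac{\LL(z^{l+1})}{w^{l+2}}.
$$
Then $Q$ is a monic polynomial of degree $n+2$ in $1/w$, and $|Q(w)|\leq nS$ for $|w|\geq1$. We will carry this bound to $\partial U_T$ along the orbits of $f$.

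The divided difference $\Delta(a,z)=\int_0^1f'(a+t(z-a))\,dt$ satisfies $\frac12\leq|\Delta|\leq\frac32$ and $|\partial_z\Delta|\leq\frac14$ on $\D^2$. For $0<|w|<1$ we have
$$
f'(w)^2\,\frac{\xi_{f(w)}(f(z))}{f'(z)}=\xi_w(z)\,G(z),\qquad
G(z)=\Big(\frac{\Delta(0,z)}{\Delta(0,w)}\Big)^{j+1}\frac{f'(w)}{f'(z)}\,\frac{f'(w)}{\Delta(w,z)}.
$$
Each of the $j+3$ factors of $G$ equals $1$ at $z=w$. On $\D$ it is bounded by $3$ and its logarithmic derivative is bounded by $1$. Hence $|G(z)-1|\leq6^{j+3}|z-w|$. The function $\xi_w\cdot(G-1)$ is therefore holomorphic on $\D$, is $O(z^{j+1})$, and is bounded by $6^{j+3}|w|^{-j-1}$. Applying $\LL$ and using (\ref{eq:invariance}) and Cauchy's estimates, we obtain
\begin{equation}\label{eq:Q}
|Q(w)|\leq\tfrac94|Q(f(w))|+nS\,6^{j+3}|w|^{-j-1}\qquad(0<|w|<1).
\end{equation}

Let $w\in\partial U_T$. Then $w\notin W_T$, so there is a first $i\leq T$ with $|f^{\circ i}(w)|\geq1$. The points $f^{\circ t}(w)$, $t<i$, do not belong to $W_T$, and so they have modulus at least $r/4$. Using (\ref{eq:Q}) $i$ times, we find
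$$
\max_{\partial U_T}|Q|\leq3^{T+1}\,nS\,6^{j+3}(4/r)^{j+1}.
$$
On the other hand, $z^{n+2}Q(\psi_T(z))$ is holomorphic on $\D$ and takes the value $r^{-n-2}$ at the origin. By the maximum principle, $r^{-n-2}\leq\max_{\partial U_T}|Q|$. Since $r\leq1$, the two inequalities give the result.
\end{proof}

\begin{lemma}\label{lem:variation}
For $f\in\E_j$ and $n\geq j$ we have $S_n(f)\leq Cn^9\,\|n\alpha\|\,e^{n\rho_n}$.
\end{lemma}
\begin{proof}
By (\ref{eq:koebe}), the linearization of every element of $\E_j$ satisfies
\begin{equation}\label{eq:uniform}
|h_m|\leq Cn^3e^{m\rho_n},\qquad\big|[z^m](1/h')\big|\leq Cn\,e^{m\rho_n}\qquad(0\leq m\leq n).
\end{equation}
If $\lambda z+g\in\E_j$, then $\lambda z+\tau g\in\E_j$ for $|\tau|\leq1$, and the corresponding $h_m$ is a polynomial in $\tau$ of degree at most $n$. At $\tau=1+\frac1n$ the modulus of such a polynomial is at most $(1+\frac1n)^n$ times its maximum on the unit disc. So the first bound in (\ref{eq:uniform}) remains true, with a larger $C$, when the condition on $f''$ is relaxed to $|f''|\leq\frac12(1+\frac1n)$.

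Fix $j\leq l\leq n$ and let $\phi$ be the Taylor polynomial of degree $n+1$ of $z^{l+1}f'(z)$. Then $\phi=O(z^{j+1})$ and $|\phi''|\leq3n^3$ on $\D$. Hence $f+t\phi$ satisfies the relaxed condition for $|t|\leq1/(6n^4)$. By Cauchy's estimate, the derivative $\dot h$ at $t=0$ of its linearization satisfies $|\dot h_m|\leq Cn^7e^{m\rho_n}$ for $m\leq n$. For $u=\dot h/h'$ we deduce from (\ref{eq:uniform}) that
$$
|u_n|\leq Cn^9e^{n\rho_n}.
$$
Differentiating the conjugacy equation gives $\dot h(\lambda z)=f'(h(z))\dot h(z)+\phi(h(z))$. After division by $h'(\lambda z)=f'(h(z))h'(z)/\lambda$ this reads
$$
u(\lambda z)-\lambda u(z)=\lambda\frac{h(z)^{l+1}}{h'(z)}+O(z^{n+2}).
$$
Thus $\LL(z^{l+1})=(\lambda^n-1)u_n$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:lower}
For all $n\geq j\geq1$,
$$
\sup_{f\in\E_j}\gamma_n(f)\geq B(j,n)-C .
$$
\end{proposition}
\begin{proof}
Let $n_1<\dots<n_r$ be the denominators $q_k\in(j,n]$ for which $q_{k+1}\geq q_k^6$. The other denominators contribute at most $C$ to $B(j,n)$, so
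\begin{equation}\label{eq:large}
B(j,n)\leq\frac{\sigma(j)}{j}+\sum_{i=1}^r\frac{\sigma(n_i)}{n_i}+C .
\end{equation}
The function $g(z)=\lambda z+cz^{j+1}$, with $c=1/(2j(j+1))$, belongs to $\E_j$. Its linearization has $h_j=c/(\lambda^{j+1}-\lambda)$, so $\gamma_n(g)\geq\sigma(j)/j-C$. This settles the case $r=0$. Together with (\ref{eq:xgamma}), it also shows that $\rho_n\leq\sup_{\E_j}\gamma_n+C$. For $r\geq1$ it is therefore enough to bound $\rho_{n_r}$ from below. By Lemmas \ref{lem:polar} and \ref{lem:variation},
\begin{equation}\label{eq:key}
\rho_{m}\geq\frac{\sigma(m)}{m}+\Big(1-\frac jm\Big)y_T(f)-C\,\frac{T+j+\log m}{m}
\end{equation}
for all $m\geq j$, $T\geq0$ and $f\in\E_j$.

We begin with $n_1$. Let $T=\lceil1/(4\|j\alpha\|)\rceil$. By (\ref{eq:cf}), $\sigma(j)\leq\log(2n_1)$ and $T\leq n_1$. Also $\frac14\leq T\|j\alpha\|\leq\frac34$, so $|\lambda^{jT}-1|\geq1$. By induction on $T$,
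$$
[z^{j+1}]\,g^{\circ T}=c\,\lambda^{T-1}\frac{\lambda^{jT}-1}{\lambda^j-1}.
$$
Since $\lambda^{-T}g^{\circ T}$ is injective for $|z|<e^{-y_T(g)}/4$, (\ref{eq:koebe}) gives $c/\|j\alpha\|\leq Cj^3(4e^{y_T(g)})^j$. Hence $y_T(g)\geq\sigma(j)/j-C$, and (\ref{eq:key}) yields
\begin{equation}\label{eq:first}
\rho_{n_1}\geq\frac{\sigma(j)}{j}+\frac{\sigma(n_1)}{n_1}-C .
\end{equation}

Next let $m=n_i=q_k$ and $m'=n_{i+1}$, so that $m'\geq q_{k+1}\geq m^6$. Take any $f\in\E_j$. All the divisors occurring in $h_1,\dots,h_m$ have modulus at least $1/(2m')$. So (\ref{eq:trees}) and (\ref{eq:xgamma}) give $x_m(f)\leq\log(48m')$. Consequently, the integer $T$ of Lemma \ref{lem:escape} and the numbers $j\,x_m(f)$, $j$ and $\log m'$ are all at most $Cm'/m$. Applying (\ref{eq:key}) with $m'$ in place of $m$, we get
$$
\rho_{m'}\geq\frac{\sigma(m')}{m'}+x_m(f)-C\,\frac{\log(4m)}{m}.
$$
Taking the supremum over $f$,
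$$
\rho_{n_{i+1}}\geq\rho_{n_i}+\frac{\sigma(n_{i+1})}{n_{i+1}}-C\,\frac{\log(4n_i)}{n_i}.
$$
The error terms have a bounded sum. Adding these inequalities to (\ref{eq:first}) and using (\ref{eq:large}), we conclude that $\rho_{n_r}\geq B(j,n)-C$.
\end{proof}

\section{Linearization and power bounded composition operators}\label{sec:power}

The two propositions determine the maximal growth of the linearization up to an absolute constant. Let $K_N$ be the set of series with $f_0=\lambda$ and $|f_m|\leq N_m$ for all $m\geq1$.

\begin{theorem}\label{th:growth}
For every irrational $\alpha$, every weight sequence $N$ and every $n\geq1$,
$$
\Big|\sup_{f\in K_N}\gamma_n(f)-\max_{1\leq j\leq n}\big(\nu_j+B(j,n)\big)\Big|\leq C .
$$
\end{theorem}
\begin{proof}
The upper bound is Proposition \ref{prop:upper}. For the lower bound let $j\leq n$, $g\in\E_j$ and $f(z)=e^{-\nu_j}g(e^{\nu_j}z)$. Then $f_m=0$ for $1\leq m<j$, and $|f_m|\leq e^{m\nu_j}\leq N_m$ for $m\geq j$. So $f\in K_N$. Since $\gamma_n(f)=\nu_j+\gamma_n(g)$, Proposition \ref{prop:lower} completes the proof.
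\end{proof}

To pass to the iterates we need the standard stability properties of $\F_M$ in a uniform form. Suppose that $|f_n|,|g_n|\leq A^nM_n$ for all $n\geq0$. Then
\begin{equation}\label{eq:stable}
|(g\circ f)_n|\leq(2A)^nM_n,\qquad\mbox{and}\qquad|(g^{-1})_n|\leq(6A)^nM_n\ \ \mbox{if } g_0=1 .
\end{equation}
Indeed, $(g\circ f)_n$ is a sum of $2^n$ products of coefficients whose indices add up to $n$. Likewise, $(g^{-1})_n$ is the sum of $\prod_v(-g_{w_v})$ over the trees of weight $n$. Each of these products is bounded by $A^nM_n$. We also recall that the inclusions between the steps of $\F_M$ are compact, so every bounded subset of $\F_M$ is bounded in one step.

\begin{theorem}\label{th:main}
Let $M$ and $N$ be weight sequences, $\alpha$ an irrational number and $\lambda=e^{2\pi i\alpha}$. The following are equivalent:
\begin{enumerate}
\item The linearization of every $f\in\F_N$ with $f'(0)=\lambda$ belongs to $\F_M$.
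\item For every $f\in\F_N$ with $f'(0)=\lambda$, the iterates $(C_f^T)_{T\geq0}$ form an equicontinuous family of operators from $\F_N$ into $\F_M$.
\item Condition (\ref{eq:main}) holds, that is, $\sup_{j\leq n}\big(\nu_j+B(j,n)-\mu_n\big)<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(3)\Rightarrow(1)$. If $f\in\F_N$, then $|f_m|\leq A^mN_m$ for some $A$ and all $m\geq1$. Proposition \ref{prop:upper}, applied to $(\nu_m+\log A)_m$, shows that $\gamma_n(f)-\mu_n$ is bounded above.

$(1)\Rightarrow(3)$. With the product topology, $K_N$ is a compact metrizable space. It is the union of the closed sets
$$
Z_A=\{f\in K_N:\ |h_m|\leq A^mM_m\ \mbox{for all } m\},\qquad A\in\mathbb N .
$$
By Baire's theorem some $Z_A$ has an interior point $g$. We may take $g$ to be a polynomial with $|g_m|<N_m$ for all $m\geq1$. Then there is $\varepsilon\in(0,1)$ such that $g+\tau(f-g)\in Z_A$ for all $f\in K_N$ and $|\tau|\leq\varepsilon$. The coefficient $h_m$ of the linearization of this series is a polynomial in $\tau$ of degree at most $m$. Its value at $\tau=1$ therefore has modulus at most $(A/\varepsilon)^mM_m$. Thus $\gamma_n\leq\mu_n+\log(A/\varepsilon)$ on $K_N$, and Theorem \ref{th:growth} gives (3).

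$(1)\Rightarrow(2)$. We may use (3), whose case $j=n$ shows that $\nu_n-\mu_n$ is bounded above. By (\ref{eq:stable}), the series $f^{\circ T}=h\circ(\lambda^Th^{-1})$ satisfy $|(f^{\circ T})_n|\leq A^nM_n$ with $A$ independent of $T$. By (\ref{eq:stable}) again, the operators $C_f^T$ map the unit ball of any given step of $\F_N$ into one bounded subset of $\F_M$. Hence they are equicontinuous.

$(2)\Rightarrow(1)$. We use the classical averaging argument. The series $f^{\circ T}=C_f^Tz$ are bounded in a step of $\F_M$, and so are the means
$$
\frac1T\sum_{t=0}^{T-1}\lambda^{-t}f^{\circ t}(z)=\sum_{n\geq0}h_n\Big(\frac1T\sum_{t=0}^{T-1}\lambda^{nt}\Big)\big(h^{-1}(z)\big)^{n+1}.
$$
These converge coefficientwise to $h^{-1}$. Hence $h^{-1}\in\F_M$, and $h\in\F_M$ by (\ref{eq:stable}).
\end{proof}

To specialize the theorem we note two consequences of (\ref{eq:cf}):
\begin{equation}\label{eq:compare}
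\frac{\sigma(j)}{j}\leq b_k+\log2\quad(q_k\leq j<q_{k+1}),\qquad B(q_k,q_l)\geq b_k+\dots+b_l\quad(k\leq l).
\end{equation}
For the second one, observe that $b_0=0$ if $q_0=q_1$. In particular,
$$
B_n\leq\max_{j\leq n}B(j,n)\leq B_n+\log2 .
$$

For convergent germs there is an explicit extremal example. Only here do we use the theorem of Buff and Ch\'eritat \cite{bc}: for every Brjuno number $\alpha$, the radius of convergence $R(\alpha)$ of the linearization of $\lambda z+z^2$, which is the conformal radius of its Siegel disc, satisfies $\log R(\alpha)\leq C-\sum_kb_k$.

\begin{proposition}\label{prop:quadratic}
Let $P(z)=\lambda z+z^2$. Then $|\gamma_n(P)-B_n|\leq C$ for every irrational $\alpha$ and every $n\geq1$.
\end{proposition}
\begin{proof}
Write $\gamma_n=\gamma_n(P)$. Proposition \ref{prop:upper} gives $\gamma_n\leq B_n+C$. It suffices to prove the lower bound for $n=q=q_k$. For $q=1$ it follows from $h_1=1/(\lambda^2-\lambda)$, so let $q\geq2$.

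Let $\alpha'$ have the same convergents as $\alpha$ up to $p_{k+1}/q_{k+1}$, and all later partial quotients equal to $1$. Primes will indicate the quantities attached to $\alpha'$. We have $|\lambda-\lambda'|\leq C/q_{k+1}$ and $\sum_{t>k}b_t'\leq C$. Moreover, for all $n\geq j$,
\begin{equation}\label{eq:Bprime}
B'(j,n)\leq\frac{\log q_{k+1}}{j}+C\quad(j\leq q),\qquad B'(j,n)\leq\frac{b_k}{2}+C\quad(j>q).
\end{equation}
For the first inequality, let $q_i\leq j<q_{i+1}$. It is enough to add the bound $\sigma'(j)/j\leq\log(2q_{i+1})/j$ and the bounds $b_t\leq j^{-1}\log(q_{t+1}/q_t)+q_t^{-1}\log q_t$ for $i<t\leq k$. For the second one only $\sigma'(j)/j$ has to be estimated. If $q_{k+1}\leq2j$, then $\sigma'(j)\leq\log(4j)$. If $q_{k+1}>2j$ and $q$ does not divide $j$, then $\|j\alpha'\|\geq1/(2q)$. In the remaining case $j\geq2q$ and $\sigma'(j)\leq\log(2q_{k+1})$.

Put $a=Ae^{\gamma_{q-1}}\geq A/2$ and $H(z)=\sum_{m<q}h_ma^{-m}z^{m+1}$, so that $|H_m|\leq A^{-m}$. If $A$ is a large enough absolute constant, then
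$$
g^{(\kappa)}(z)=H^{-1}\big(\kappa H(z)+a^{-1}H(z)^2\big)
$$
is holomorphic and bounded by $3$ for $|\kappa|<2$ and $|z|<1$. For $\kappa=\lambda$ it equals
$$
\lambda z+(\lambda^{q+1}-\lambda)h_qa^{-q}z^{q+1}+O(z^{q+2}).
$$
Let $Y=\max(1,|h_q|a^{-q})$. By Cauchy's estimates in $\kappa$ and $z$, the series $g=g^{(\lambda')}$ satisfies $|g_m|\leq Ce^{m\nu_m}$, where now
$$
\nu_m=-\frac{\log q_{k+1}}{m}\ \ (m<q),\qquad\nu_q=\frac1q\log\min\Big(1,\frac{Y}{q_{k+1}}\Big),\qquad\nu_m=0\ \ (m>q).
$$
This sequence is nondecreasing. By Proposition \ref{prop:upper} for $\alpha'$ and by (\ref{eq:Bprime}), the linearization $\tilde h$ of $g$ has radius of convergence at least $\exp(-C-\max(b_k/2,q^{-1}\log Y))$.

The linearization of $\lambda'z+z^2$ is $a^{-1}H(\tilde h(az))$, and $H$ is a polynomial. The theorem of Buff and Ch\'eritat now gives
$$
B_q\leq C-\log R(\alpha')\leq C+\max\big(\gamma_{q-1}+b_k/2,\ \gamma_q\big).
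$$
If the maximum is $\gamma_q$, we are done. Otherwise the upper bound $\gamma_{q-1}\leq B_q-b_k+C$ forces $b_k\leq C$, and again $B_q\leq\gamma_q+C$.
\end{proof}

The following corollary is now immediate. It shows that (\ref{eq:CM}) is optimal for $N_n=1$. The case $M_n=1$ is Yoccoz's theorem.

\begin{corollary}\label{cor:analytic}
For a weight sequence $M$ the following are equivalent:
\begin{enumerate}
\item The linearization of every convergent germ with multiplier $\lambda$ belongs to $\F_M$.
\item The linearization of $\lambda z+z^2$ belongs to $\F_M$.
\item $\sup_n(B_n-\mu_n)<\infty$.
\end{enumerate}
\end{corollary}

For linearization within one class the answer is different.

\begin{corollary}\label{cor:same}
For a weight sequence $N$ the following are equivalent:
\begin{enumerate}
\item The linearization of every $f\in\F_N$ with $f'(0)=\lambda$ belongs to $\F_N$.
\item For every such $f$, the operator $C_f$ is power bounded on $\F_N$, that is, its iterates are equicontinuous.
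\item $\displaystyle\sup_{k\leq l}\big(b_k+\dots+b_l-\nu_{q_l}+\nu_{q_k}\big)<\infty$.
\end{enumerate}
If $\F_N$ contains a divergent series, these statements hold for some $\alpha$ that is not a Brjuno number.
\end{corollary}
\begin{proof}
By Theorem \ref{th:main}, it suffices to compare (3) with (\ref{eq:main}) for $M=N$. Taking $j=q_k$ and $n=q_l$ in (\ref{eq:main}) and using (\ref{eq:compare}), we get (3). Conversely, (3) with $k=l$ shows that $(b_k)$ is bounded, hence so is $\sigma(j)/j$. Also by (3), $\sum_{j<q_k\leq n}b_k$ exceeds $\nu_n-\nu_j$ by at most a constant. This gives (\ref{eq:main}).

If $\F_N$ contains a divergent series, then $\nu_n\to\infty$. Define $\alpha$ by the partial quotients $a_{k+1}=\lceil e^{q_k}\rceil$ for $k$ in a sequence $k_1<k_2<\cdots$, and $a_{k+1}=1$ otherwise. The indices are chosen inductively so that $\nu_{q_{k_{i+1}}}\geq\nu_{q_{k_i}}+1$. Then
$$
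1\leq b_{k_i}\leq1+\frac{\log(3q_{k_i})}{q_{k_i}},
$$
and $b_k\leq\log(2q_k)/q_k$ for the other $k$. So $\sum b_k=\infty$ and (3) holds.
\end{proof}

\begin{corollary}\label{cor:gevrey}
Let $0<s\leq s'$. The linearization of every $f\in\mathcal G_s$ with $f'(0)=\lambda$ belongs to $\mathcal G_{s'}$ if and only if
\begin{equation}\label{eq:gevrey}
\sup_k\Big(\frac{\log q_{k+1}}{q_k}-(s'-s)\log q_k\Big)<\infty .
\end{equation}
In particular, the optimal condition for linearization within $\mathcal G_s$ is $\log q_{k+1}=O(q_k)$.
\end{corollary}
\begin{proof}
By Stirling's formula, (\ref{eq:main}) reads
$$
B(j,n)\leq(s'-s)\log n+s\log(n/j)+O(1).
$$
For $j=n=q_k$ this gives (\ref{eq:gevrey}).

Conversely, (\ref{eq:gevrey}) and (\ref{eq:compare}) imply $\sigma(m)/m\leq(s'-s)\log m+O(1)$ for all $m$. We have $B(j,n)\leq\sum_m\sigma(m)/m$, where $m$ runs over $j$ and the denominators in $(j,n]$. The terms with $\sigma(m)\leq\sqrt m$ have a bounded sum. Let $m_1<\dots<m_r$ be the other indices. The last of them contributes at most $(s'-s)\log n+O(1)$, which settles the case $r\leq1$.

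If $r\geq2$, then $m_r$ is a denominator, and (\ref{eq:cf}) gives $\sqrt{m_{r-1}}<\sigma(m_{r-1})\leq\log(2n)$. So $j,m_1,\dots,m_{r-1}$ are at most $\log^2(2n)$. Hence $r=O(\log\log3n)$, and the first $r-1$ terms add up to $O((\log\log3n)^2)$. This is at most $s\log(n/j)+O(1)$.
\end{proof}

\begin{remark}{\rm
Condition (\ref{eq:CM}) is not necessary for any pair of Gevrey classes with $0<s\leq s'$. Indeed, a number with $b_k=(s'-s)\log q_k+1+o(1)$ satisfies (\ref{eq:gevrey}) but not (\ref{eq:CM}). By Corollary \ref{cor:analytic}, the same example shows that Corollary \ref{cor:gevrey} does not extend to $s=0$.}
\end{remark}

\section{Series in several variables}\label{sec:several}

Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ be invertible and nonresonant, that is, $\lambda^k\neq\lambda_c$ for $1\leq c\leq d$ and all $k\in\mathbb N_0^d$ with $|k|\geq2$. Every formal map
$$
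f(z)=\Lambda z+\sum_{|k|\geq2}\sum_{c=1}^df_{k,c}z^ke_c
$$
has a unique linearization $h$ tangent to the identity. We write $f\in\F_N$ if $|f_{k,c}|\leq A^{|k|-1}N_{|k|-1}$ for some $A$. It is known that $f\in\F_N$ implies $h\in\F_N$ under Brjuno's condition \cite{carletti,poschel}. We show that in most classes it is enough that the small divisors decay at most exponentially. From now on the constants may depend on $\Lambda$, $N$ and $f$.

Let $\mathcal K$ be the set of vectors $\kappa=k-e_c$ with $k$ and $c$ as above. We call $|k|-1$ the weight of $\kappa$. Let $\Omega(m)$ be the minimum of $1$ and of the numbers $|\lambda^\kappa-1|$ for $\kappa\in\mathcal K$ of weight at most $m$. We put
$$
L(m)=\log\frac4{\Omega(m)},\qquad\Sigma(w,n)=\sum_{i:\,w\leq2^i\leq n}\frac{L(2^{i+1})}{2^i}.
$$
The next lemma says that exponentially small divisors appear only at very sparse scales.

\begin{lemma}\label{lem:rank}
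If $L(m)\leq Cm$ for all $m\geq1$, then $\sup_{m\geq1}\Sigma(m,2^m)<\infty$.
\end{lemma}
\begin{proof}
Choose $\omega\in\mathbb C^d$ with $\lambda_c=\exp(2\pi\sqrt{-1}\,\omega_c)$, and consider the linear form $\varphi(\kappa,p)=\kappa\cdot\omega-p$ on $\mathbb R^{d+1}$. Let $J$ be the set of indices $i$ with $m\leq2^i\leq2^m$ and $\Omega(2^{i+1})\leq\frac12$. The other indices contribute at most $2\log8$. For each $i\in J$ there is a nonzero vector $X_i\in\mathbb Z^{d+1}$ such that
$$
|X_i|\leq C2^m,\qquad C^{-1}\Omega(2^{i+1})\leq|\varphi(X_i)|\leq C\,\Omega(2^{i+1}).
$$
The spaces $E_i=\operatorname{span}\{X_t:\ t\in J,\ t\geq i\}$ are nonincreasing. So $J$ splits into at most $d+1$ groups on each of which $E_i$ is constant.

Let $i$ be the first index of a group and $l$ any index in it. Then $X_i$ is a combination of at most $d+1$ independent vectors $X_t$ with $t\geq l$. By Cramer's rule the coefficients have modulus at most $e^{Cm}$. Hence $\Omega(2^{i+1})\leq e^{Cm}\Omega(2^{l+1})$, and so
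$$
L(2^{l+1})\leq L(2^{i+1})+Cm\leq C2^i .
$$
Summing over $l\geq i$, we see that the group contributes at most $C$ to $\Sigma(m,2^m)$.
\end{proof}

\begin{theorem}\label{th:several}
Let $N$ be a weight sequence such that $\nu_{2^m}-\nu_m\to\infty$, for instance $N_n=n!^s$ with $s>0$. The following are equivalent:
\begin{enumerate}
\item The linearization of every $f\in\F_N$ with linear part $\Lambda$ belongs to $\F_N$.
\item $\inf\big\{|\lambda^k-\lambda_c|^{1/|k|}:\ |k|\geq2,\ 1\leq c\leq d\big\}>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. This is Cremer's argument \cite{cremer}. The number $(\lambda^k-\lambda_c)h_{k,c}-f_{k,c}$ depends only on the coefficients of $f$ of degree less than $|k|$. So the signs in $f_{k,c}=\pm N_{|k|-1}$ can be chosen inductively in such a way that $|h_{k,c}|\geq N_{|k|-1}/|\lambda^k-\lambda_c|$.

$(2)\Rightarrow(1)$. The hypothesis of Lemma \ref{lem:rank} holds. Let $C_1$ be the supremum given by that lemma. For $w\leq n$ put $m_0=w$ and $m_{t+1}=2^{m_t}$, and let $m_r\leq n<m_{r+1}$. Then $\Sigma(w,n)\leq(r+1)C_1$. All but a bounded number of the differences $\nu_{m_{t+1}}-\nu_{m_t}$ exceed $2C_1$. Therefore
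\begin{equation}\label{eq:surplus}
2\Sigma(w,n)\leq\nu_n-\nu_w+C\qquad(1\leq w\leq n).
\end{equation}

Expansion (\ref{eq:trees}) now runs over coloured trees. A vertex $v$ carries a coefficient $f_{k,c}$ with $|k|=w_v+1$. Its colour is $c_v=c$, and $k_t$ of its slots have colour $t$, the colours being in nondecreasing order. A child has the colour of its slot. There are at most $6^nd^{2n+1}$ such trees of weight $n$.

Let $k(v)\in\mathbb N_0^d$ count by colours the empty slots of the subtree rooted at $v$. Then $\kappa_v=k(v)-e_{c_v}$ belongs to $\mathcal K$ and has weight $n_v$, and the divisor at $v$ is $\lambda_{c_v}(\lambda^{\kappa_v}-1)$. If $v'$ is a proper descendant of $v$, emptying the slot that holds $v'$ shows that $\kappa_v-\kappa_{v'}$ belongs to $\mathcal K$ and has weight $n_v-n_{v'}$.

Fix a tree of weight $n$ and let $V_i=\{v:\ |\lambda^{\kappa_v}-1|<\Omega(2^i)/4\}$. We count as in Siegel's and Brjuno's lemmas. If $v\in V_i$, then $n_v>2^i$. If $v'$ is a $V_i$-child of $v$, then $|\lambda^{\kappa_v-\kappa_{v'}}-1|<\Omega(2^i)$, so $n_v-n_{v'}>2^i$. Thus the block of a vertex with at most one $V_i$-child has weight greater than $2^i$, and the sum of $\min(1,2^{-i}w_u)$ over that block is at least $1$. It follows that $V_i=\emptyset$ for $2^i\geq n$, and that
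$$
|V_i|\leq2\sum_u\min(1,2^{-i}w_u).
$$
Using (\ref{eq:surplus}), we obtain
\begin{align*}
\sum_v\log\frac1{|\lambda^{\kappa_v}-1|}&\leq nL(1)+\sum_{2^i<n}|V_i|\,L(2^{i+1})\\
&\leq nL(1)+2\sum_u\Big(\sum_{2^i<w_u}L(2^{i+1})+w_u\Sigma(w_u,n)\Big)\\
&\leq Cn+\sum_uw_u(\nu_n-\nu_{w_u})=Cn+\log\frac{N_n}{\prod_uN_{w_u}} .
\end{align*}
The product of the coefficients carried by the tree has modulus at most $A^n\prod_uN_{w_u}$. Hence every tree contributes at most $C^nN_n$, and $h\in\F_N$.
\end{proof}

\end{document}
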